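\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{xspace}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\off}{\ensuremath{\textsc{Off}}\xspace}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\random}{\textsc{Random}\xspace}
\newcommand{\sample}{\textsc{Sample}\xspace}
\newcommand{\marker}{\textsc{Marker}\xspace}
\newcommand{\algname}{\textsc{Sample\&Mark}\xspace}
\newcommand{\td}{\textsc{Trust\&Doubt}\xspace}

\begin{document}

\title{Caching with untrusted predictions by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
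\maketitle

\begin{abstract}
Antoniadis, Coester, Eli\'a\v{s}, Polak and Simon proved that caching with
action predictions admits a competitive ratio of
$O(\min\{1+\log(1+\eta/\off),\log k\})$, where $k$ is the cache size and
$\eta$ is the prediction error with respect to an offline algorithm of cost
\off. We give a short proof of this theorem. We copy the predicted cache once
in about $k/2$ steps, with a random offset, and evict random pages in between.
Combining this rule with the classical marking algorithm gives the stronger
bound $O(\min\{1+\eta/(k\cdot\off),\log k\})$, which we show to be tight.
\end{abstract}

\section{Introduction}

In the caching problem, an algorithm holds $k$ pages in its cache and serves
page requests one by one. A requested page has to be in the cache, and each
page loaded costs $1$. Without information about the future, the best
competitive ratio of a randomized algorithm is $\Theta(\log k)$
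\citep{FiatKLMSY91}. A predictor can help to beat this bound, but it may also
be wrong. One therefore asks for an algorithm that is constant-competitive
with exact predictions (\emph{consistency}), degrades slowly as their error
grows (\emph{smoothness}), and is always $O(\log k)$-competitive
(\emph{robustness}).

\paragraph{Action Predictions.}
We work in the setup of \citet{ACEPS}. The request at time $t$ comes with a
set $P_t$ of $k$ pages, which is a guess of the cache $O_t$ of some offline
algorithm \off. The \emph{prediction error} on an input of length $T$ is
\begin{equation}\label{eq:eta}
\eta=\sum_{t=1}^T\eta_t,\qquad\text{where }\eta_t=|P_t\setminus O_t|.
\end{equation}
The offline algorithm need not be optimal. We write \off also for its cost,
\opt for the optimal cost, and $H_k=1+\frac12+\dots+\frac1k\le 1+\ln k$.

\subsection{Our results}

We give a new proof of the main result on caching in \citet{ACEPS}.

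\begin{theorem}[\citealp{ACEPS}, Theorem~3]\label{thm:log}
Caching with action predictions has a randomized algorithm whose competitive
ratio against every offline algorithm \off is
$O(\min\{1+\log(1+\frac{\eta}{\off}),\log k\})$, where $\eta$ is the error
with respect to \off.
\end{theorem}

The original proof analyzes an algorithm called \td. We use a different
algorithm, \algname, for which a stronger statement is easier to prove.

\begin{theorem}\label{thm:main}
For every input and every offline algorithm \off, the expected cost of
\algname is at most
\[
\min\Big\{6\cdot\off+\frac{16\,\eta}{k},\;\;4H_k\cdot\opt\Big\}.
\]
\end{theorem}

Theorem~\ref{thm:log} follows because the first term gives a constant ratio
when $\eta/\off\le k$, and the second gives $O(\log k)\le O(\log(\eta/\off))$
otherwise.

\citet{ACEPS} left open whether their bound can be improved when $\eta/\off$
is small relative to $k$. Theorem~\ref{thm:main} shows that it can, and the
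next theorem shows that only constant factors remain to be gained. It is not
needed for the proof of Theorem~\ref{thm:log}.

\begin{theorem}\label{thm:lb}
Let $k\ge1$ and $x\ge0$. If a randomized algorithm is $\rho$-competitive on
all inputs whose error with respect to an optimal offline algorithm is at most
$x\cdot\opt$, then $\rho=\Omega(\min\{1+x/k,\log k\})$.
\end{theorem}

\subsection{Related work}

\paragraph{Results on Action Predictions.}
The closest work besides \citet{ACEPS} is by \citet{SadekE24}. Their algorithm
F\&R has logarithmic smoothness with respect to Belady's optimal algorithm,
with an analysis simpler than that of \td. It synchronizes with the predictor
at selected moments and evicts random unmarked pages in between, and they also
study queries that are well separated in time. Our algorithm shares this
pattern. The difference is that our moments are equally spaced and randomly
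shifted, while theirs follow a schedule within each marking phase. F\&R has
further properties that we do not claim: it is $1$-consistent, its number of
queries is bounded in terms of \opt and $k$, and it is charged only for the
error of the predictions it queries. To our knowledge,
Theorems~\ref{thm:main} and~\ref{thm:lb} are new.

\paragraph{Other Predictions for Caching.}
\citet{LykourisV18} introduced predictions of the time at which a page is next
requested. In that setup, \citet{Rohatgi20} used random evictions from the
whole cache to obtain an error term that shrinks with $k$. \citet{Wei20}
obtained the ratio $O(\min\{1+\eta'/(k\cdot\opt),\log k\})$ by combining a
non-robust algorithm with a classical one, and we follow the same plan. His
error $\eta'$ measures something different from~\eqref{eq:eta}, and his bound
implies none in our setup \citep[Section~1.3]{ACEPS}. More recently,
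\citet{Chen25,Chen26} improved the robustness attainable by $1$-consistent
algorithms, eventually to $H_k+O(1)$.

\paragraph{Classical Tools.}
The algorithm \marker is due to \citet{FiatKLMSY91}. So is the idea of
combining caching algorithms by evicting a page that one of them does not hold
(their Section~6); we only replace their deterministic schedule by a coin.
The potential in Lemma~\ref{lem:count} is the standard one for random
eviction, see \citet{RaghavanS94}. Our lower bound adapts the halving
construction that \citet{ACEPS} use for metrical task systems.

\subsection{Comparison to the earlier proofs}

Both earlier proofs produce the logarithm of the error inside a marking phase.
\td keeps, for each clean page, an associated predicted eviction and a
sequence of trust and doubt intervals, the latter doubling in length. It also
needs random ranks and a separate stage for ancient pages. F\&R alternates
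between two modes and cuts phases into geometrically shrinking windows. Both
analyses then aggregate local bounds by concavity.

We need none of these devices. Our error bound is linear, so it simply adds up
over blocks of time, and it makes no reference to phases or marks. The only
logarithm is the one in the textbook analysis of \marker, which does not
involve predictions. We also do not assume that the predictor is lazy, or even
that $P_t$ contains the requested page.

\section{Preliminaries}

A \emph{configuration} is a set of $k$ pages. Moving from $X$ to $Y$ costs
$\dist(X,Y)=|X\setminus Y|=|Y\setminus X|$, which is a metric. All algorithms
start in the same configuration $O_0$, and we put $P_0=O_0$ and $\eta_0=0$.
The request at time $t$ is $r_t$, so $r_t\in O_t$ and
$\off=\sum_t\dist(O_{t-1},O_t)$. As usual, the requests, the predictions and
\off do not depend on the random choices of the online algorithm.

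An algorithm is \emph{$\rho$-competitive against \off} if its expected cost is
at most $\rho\cdot\off+\alpha$ for a constant $\alpha$ independent of the
input. If \off is optimal, we just say $\rho$-competitive. All our upper
bounds have $\alpha=0$.

A \emph{fault} is a request to a page that is not in the cache. An algorithm
is \emph{lazy} if it moves only at a fault, and then exchanges a single page
for the requested one. The lazy algorithm \random evicts a page chosen
uniformly from its cache.

We use one classical result. Appendix~\ref{sec:marker} recalls the algorithm
and its proof.

\begin{theorem}[\citealp{FiatKLMSY91}]\label{thm:marker}
The online algorithm \marker uses no predictions and has expected cost at most
$2H_k\cdot\opt$.
\end{theorem}

\section{Error Dependence for Caching}

The idea is that a prediction stays useful for about $k/2$ steps. In so short
a time at most about half of the cache is requested, so random evictions are
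nearly as good as informed ones. We can therefore ignore all but a random
$O(1/k)$ fraction of the predictions, and with them all but that fraction of
the expected error.

\subsection{Warm-up: Short request sequences}

The following counting argument will be used twice.

\begin{lemma}\label{lem:count}
Fix sets of pages $X_0,\dots,X_T$ with $r_t\in X_t$ for $t\ge1$, and let
$p>0$. Consider a lazy algorithm that starts in configuration $C_0$. Suppose
that whenever it has a fault at a time $t$, it evicts a page outside $X_t$
with probability at least $p$, conditioned on its past. Then its expected cost
is at most
\[
\frac1p\Big(|X_0\setminus C_0|+\sum_{t=1}^T|X_t\setminus X_{t-1}|\Big).
\]
\end{lemma}
\begin{proof}
Call an eviction at time $t$ \emph{good} if the evicted page is outside $X_t$.
Let $\Phi\ge0$ count the pages of the current set $X_t$ that are missing from
the cache. It starts at $|X_0\setminus C_0|$, and passing from $X_{t-1}$ to
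$X_t$ raises it by at most $|X_t\setminus X_{t-1}|$. A fault loads
$r_t\in X_t$, so it lowers $\Phi$ by one if the eviction is good and leaves
$\Phi$ unchanged otherwise. Hence the expression in parentheses bounds the
number of good evictions. At each time, the probability of a good eviction is
at least $p$ times the probability of a fault. Summing over time proves the
lemma.
\end{proof}

From now on, let $b=\lfloor k/2\rfloor+1$.

\begin{lemma}\label{lem:short}
Let \random start in configuration $P$ and serve at most $b$ requests, and let
$R$ be the set of requested pages. Its expected cost is at most
$2|R\setminus P|$.
\end{lemma}
\begin{proof}
At a fault, some page of $R$ is missing, so the cache holds at most
$b-1\le k/2$ pages of $R$. Apply Lemma~\ref{lem:count} with $X_t=R$ for all
$t$ and $p=1/2$.
\end{proof}

\subsection{Algorithm for the general case}

Algorithm~\ref{alg:sample} runs \random and resets its cache to the prediction
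every $b$ steps.

\begin{algorithm2e}[ht]
\caption{\sample}\label{alg:sample}
\DontPrintSemicolon
choose $u\in\{1,\dots,b\}$ uniformly at random\;
\ForEach{time $t=1,2,\dots$}{
  \lIf{$r_t$ is not in the cache}{evict a uniformly random page and load $r_t$}
  \lIf{$t\equiv u\pmod b$}{after serving $r_t$, reset the cache to $P_t$}
}
\end{algorithm2e}

Our final algorithm, \algname, is lazy and simulates \sample and \marker in
the background. Let $S_t$ and $M_t$ be their caches at the moment they serve
$r_t$, with $S_0=M_0=O_0$. At a fault at time $t$, \algname tosses a fresh
fair coin:
\begin{itemize}
\item on heads, it evicts any page that is not in $S_t$;
\item on tails, it evicts any page that is not in $M_t$.
\end{itemize}
Such pages exist, since $S_t$ and $M_t$ are configurations that contain $r_t$
while the cache of \algname is one that does not.

\subsection{Competitive analysis}

\begin{lemma}\label{lem:sample}
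The expected cost of \sample is at most $3\cdot\off+8\eta/k$.
\end{lemma}
\begin{proof}
Fix $u$. Call time $0$ and the times of the resets \emph{sampled}. They cut
the input into blocks $(s,s']$ of at most $b$ requests, where $s$ is sampled
and $s'$ is the next sampled time, or $T$ if there is none. Consider one
block. Let $R$ be the set of pages requested in it and $m$ the cost of \off in
it. Thus \off makes $m$ loads and $m$ evictions in the block.

\emph{Faults.} \sample enters the block with cache $P_s$. Since \off has to
load every page of $R\setminus O_s$,
\[
|R\setminus P_s|\le|R\setminus O_s|+|O_s\setminus P_s|\le m+\eta_s.
\]
By Lemma~\ref{lem:short}, the faults cost at most $2(m+\eta_s)$ in
expectation.

\emph{Reset.} Suppose that $s'$ is sampled, and let $C\subseteq P_s\cup R$ be
the cache just before the reset. A page of $C\setminus O_{s'}$ lies either in
$P_s\setminus O_s$ or in $O_s\cup R$, and in the latter case \off evicted it
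during the block. So $\dist(C,O_{s'})\le\eta_s+m$, and the reset costs
\[
\dist(C,P_{s'})\le\eta_s+m+\eta_{s'}.
\]

Summing over the blocks, the expected cost given $u$ is at most
$3\cdot\off+4\sum_{s\text{ sampled}}\eta_s$. Finally, $\eta_0=0$ and each time
$t\ge1$ is sampled with probability $1/b\le2/k$, so the last sum has
expectation at most $2\eta/k$.
\end{proof}

The two upper bounds now follow.

\begin{theorem*}[Restated Theorems~\ref{thm:log} and~\ref{thm:main}]
The expected cost of \algname is at most
$\min\{6\cdot\off+16\eta/k,\;4H_k\cdot\opt\}$. In particular, its competitive
ratio against \off is at most $\min\{22+4\ln(1+\frac{\eta}{\off}),\;4H_k\}$.
\end{theorem*}
\begin{proof}
Fix the random choices of the two simulated algorithms. The sum
$\sum_t|S_t\setminus S_{t-1}|$ is at most the cost of \sample. So
Lemma~\ref{lem:count} with $X_t=S_t$ and $p=1/2$ bounds the expected cost of
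\algname by twice the cost of \sample. With $X_t=M_t$, it gives twice the cost
of \marker. Averaging over the fixed choices and applying
Lemma~\ref{lem:sample} and Theorem~\ref{thm:marker} proves the first claim.

Since $\opt\le\off$, the ratio is always at most $4H_k$, and the cost is zero
if $\off=0$. Otherwise let $x=\eta/\off$. If $x\le k$, the ratio is at most
$6+16=22$. If $x>k$, it is at most $4H_k\le4+4\ln x$.
\end{proof}

\begin{remark}
\citet{ACEPS} note that their ratio for $\eta=0$ can be brought arbitrarily
close to $1$. Here it suffices to bias the coin. Fix $0<\epsilon<1$, use each
of the two eviction rules with probability $\epsilon/2$, and otherwise evict a
page outside $P_t$ (or any page, if there is none). By Lemma~\ref{lem:count},
the bounds above grow by a factor of $1/\epsilon$. If $\eta=0$, the same lemma
with $X_t=O_t=P_t$ bounds the expected cost by $\off/(1-\epsilon)$.
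\end{remark}

\subsection{Lower bound}

With only $k+1$ pages, any prediction has error at most $1$. It is therefore
enough to build a hard input that is short compared to its optimal cost.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $h=\min\{\lfloor x/(3k)\rfloor,\lfloor\log_2(k+1)\rfloor\}$. If $h=0$,
then $x<3k$ and the trivial bound $\rho\ge1$ suffices. Otherwise
$h=\Omega(\min\{1+x/k,\log k\})$, and we show that $\rho\ge h/6$.

The pages are $1,\dots,k+1$, and the predictions are the caches of a fixed
deterministic online algorithm, say LRU. The input consists of $N$ independent
rounds. A round starts with $U_0=\{1,\dots,k+1\}$. For $i=1,\dots,h$, it picks
a uniformly random subset $U_i\subset U_{i-1}$ of size
$\lfloor|U_{i-1}|/2\rfloor$ and issues a \emph{batch} of requests, one to each
page outside $U_i$. It ends by requesting $1,\dots,k+1$ in this order. The set
$U_h$ is non-empty because $2^h\le k+1$.

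Each round requests all pages, so $\opt\ge N$. An offline algorithm can serve
a round with three loads: it leaves out a page of $U_h$ during the batches,
then page $k+1$, and for the last request page $1$. Hence $\opt\le3N$. A round
has at most $hk+k+1\le3hk$ requests, so every input generated in this way
satisfies $\eta\le3hkN\le x\cdot\opt$.

Consider the page missing from the online cache just before the $i$th batch of
a round. It is determined before $U_i$ is drawn, so it lies in $U_i$ with
probability at most $1/2$. If it does not, the algorithm has to load it during
the batch. The expected online cost is thus at least $hN/2$. This gives
$hN/2\le3\rho N+\alpha$ for all $N$, and so $\rho\ge h/6$.
\end{proof}

\section{Conclusion}

The optimal competitive ratio for caching with action predictions is
$\Theta(\min\{1+\eta/(k\cdot\opt),\log k\})$, and the logarithmic smoothness
of \citet{ACEPS} is what this bound gives in the worst case over $k$. Their
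conjecture that weighted caching and the $k$-server problem also admit
logarithmic smoothness is not addressed here. It would be interesting to know
whether sampling the predictions helps for these problems as well.

\appendix

\section{The marking algorithm}\label{sec:marker}

This appendix reproduces the classical analysis of \citet{FiatKLMSY91}.
Initially, all cached pages are marked. At a fault, \marker first checks
whether all cached pages are marked. If so, it erases the marks and a new
\emph{phase} begins. It then evicts a uniformly random unmarked page. Every
request marks the requested page.

\begin{proof}[Proof of Theorem~\ref{thm:marker}]
The marks and phases depend only on the requests. Let phase $0$ be the time
before the first fault and $K_0=O_0$. For $i\ge1$, let $K_i$ be the set of
pages requested in phase $i$, and $c_i=|K_i\setminus K_{i-1}|\ge1$. During
phases $i-1$ and $i$, every algorithm holds each of the $k+c_i$ pages of
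$K_{i-1}\cup K_i$ at some point, so it pays at least $c_i$. Hence
$\sum_ic_i\le2\cdot\opt$.

\marker enters phase $i$ with cache $K_{i-1}$ and can fault only at the first
request to a page in the phase. The pages outside $K_{i-1}$ cost $c_i$. At
most $k-c_i$ pages of $K_{i-1}$ are requested. Just before the first request
to the $j$th of them, $k-j+1$ pages of $K_{i-1}$ are unmarked. At most $c_i$
of these are missing from the cache, and by symmetry all are equally likely to
be missing. The expected cost of the phase is therefore at most
\[
c_i+\sum_{j=1}^{k-c_i}\frac{c_i}{k-j+1}=c_i\,(1+H_k-H_{c_i})\le c_iH_k.
\qedhere
\]
\end{proof}

\end{document}
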